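# Lower Bounds for Unambiguous Automata without Communication Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göös, Kiefer and Yuan proved that complementing an $n$-state unambiguous finite automaton can require $n^{\tilde\Omega(\log n)}$ states, even if the result may be nondeterministic. We give a half-page proof that uses only the pumping lemma and Chebyshev's bound on primes. It works over a one-letter alphabet. Their union theorem follows by a short counting argument, and we also give an explicit proof of their separation theorem. Two refinements improve the union bound to $n^{\Omega(\log n)}$ and show that unary complementation has state complexity $n^{\Theta(\log n/\log\log n)}$.

## 1. Introduction

A nondeterministic finite automaton (NFA) may have several initial states and has no $\varepsilon$-transitions. It is *unambiguous* (a UFA) if every word has at most one accepting run. Write $\operatorname{nfa}(L)$ and $\operatorname{ufa}(L)$ for the least number of states of an NFA and of a UFA for $L$. Logarithms are binary, and $\tilde\Omega(m)$ means $\Omega(m/(\log m)^{O(1)})$.

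### Previous results

Göös, Kiefer and Yuan [5] proved the following for every $n$, over the alphabet $\{0,1\}$.

* **(C) Complement.** Some $L$ has $\operatorname{ufa}(L)\le n$ and $\operatorname{nfa}(\overline L)\ge n^{\tilde\Omega(\log n)}$.
* **(U) Union.** Some $L_1,L_2$ have $\operatorname{ufa}(L_1),\operatorname{ufa}(L_2)\le n$ and $\operatorname{ufa}(L_1\cup L_2)\ge n^{\tilde\Omega(\log n)}$.
* **(S) Separation.** Some $L$ has $\operatorname{nfa}(L),\operatorname{nfa}(\overline L)\le n$ and $\operatorname{ufa}(L)\ge n^{\Omega(\log n)}$.

Their proof of (C) combines the unambiguous DNFs of Balodis et al. [1] with a query-to-communication lifting theorem [6]. Their proof of (U) uses a lower bound for approximate conical juntas [4], linear programming duality, and lifting for approximate nonnegative rank [6, 9]. Their proof of (S) follows Razborov [12] and uses a probabilistic construction and the rank of a disjointness matrix.

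The ingredients of (C) have since been improved. Pabbaraju [10] gave a probabilistic construction of optimal unambiguous DNFs, and proved a lifting theorem for them by spectral analysis. Substituting these into the argument of [5] gives (C) with the bound $n^{\Omega(\log n)}$. Ben-David and Kothari [2] gave a short explicit construction of nearly optimal DNFs. Both routes still need a lifting theorem to reach automata.

For one-letter alphabets, the best previous bounds on complementation that we know are Raskin's lower bound $n^{(\log\log\log n)^{\Omega(1)}}$ [11] and the upper bound $n^{O(\log n)}$ of Czerwiński et al. [3]. For general alphabets the best upper bound is exponential [7].

### What is new

We prove (C), (U) and (S) with no lifting theorem, no duality and no randomness. The only external fact we need beyond elementary algebra is Chebyshev's bound that the $m$-th prime is $O(m\log m)$.

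* **Section 2 is a complete proof of (C).** It gives the bound $n^{\Omega(\log n/\log\log n)}$ for an explicit unary language.
* Section 3 derives (U) from (C) by a general reduction between automata.
* Section 4 proves (S).
* Section 5 is not needed for these proofs. It obtains $n^{\Omega(\log n)}$ in both (C) and (U), and shows that our unary bound is optimal up to the constant in the exponent.

To our knowledge, the two unary bounds, the reduction, and the $n^{\Omega(\log n)}$ bound for union are new results. We do not reprove the communication complexity results of [5, 10].

The language in Section 2 is based on a tournament in which the winner must come first in every match while staying within a total budget. This is a stripped-down form of the constructions in [2, 10]. Tournaments and cycles that test residues modulo primes also appear in [11]. Our step is to store the scores as the *exponents of primes in the length of the word*. Pumping a single loop then does the work of the lifting theorem.

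## 2. Complement

**Theorem 1.** *For every $k\ge2$ there is a language $L_k\subseteq 0^*$ with $\operatorname{ufa}(L_k)\le k^{O(k)}$ and $\operatorname{nfa}(0^*\setminus L_k)>k^{k^2}$.*

*Proof.* There are $k$ players. Assign the first $k(k-1)$ primes greater than $k$ to the ordered pairs $(i,j)$ of distinct players, and call them $p_{ij}$. By Chebyshev's bound, the largest of them is $P=k^{O(1)}$. Let $v_{ij}(t)$ be the exponent of $p_{ij}$ in the integer $t$, with $v_{ij}(0)=\infty$. Player $i$ *wins at $t$* if

$$
v_{ij}(t)<v_{ji}(t)\ \text{ for all } j\ne i,
\qquad\text{and}\qquad
\sum_{j\ne i}v_{ij}(t)\le k. \tag{1}
$$

By the first condition, at most one player wins at $t$. Let $L_k=\{0^t:\text{some player wins at }t\}$.

**A small UFA.** A *record* consists of a player $i$ and nonnegative integers $(r_j)_{j\neq i}$ with sum at most $k$. There are $k\binom{2k-1}{k-1}\le k4^k$ records. Say that $t$ *fits* the record if $v_{ij}(t)=r_j<v_{ji}(t)$ for all $j\ne i$. This depends only on $t$ modulo

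$$
m=\prod_{j\ne i}(p_{ij}p_{ji})^{r_j+1}\le P^{4k},
$$

so a deterministic cycle with $m$ states can test it. If somebody wins at $t$, then $t$ fits exactly one record. Otherwise it fits none. The disjoint union of these cycles is therefore a UFA for $L_k$, with at most $k4^kP^{4k}=k^{O(k)}$ states.

**No small NFA for the complement.** Suppose an NFA with $s$ states recognises $0^*\setminus L_k$. Let $T=\prod_{i\ne j}p_{ij}^{\,s}$, the product being over all ordered pairs. All matches are tied at $T$, so $0^T$ is accepted. Since $T\ge s$, an accepting run contains a loop of some length $\ell$ with $1\le\ell\le s$. By pumping, nobody wins at $T+c\ell$ for any integer $c\ge0$.

Fix a player $i$ and take $c=\prod_{j\ne i}p_{ji}^{\,s}$. For each $j\ne i$ we have $v_{ij}(c\ell)=v_{ij}(\ell)<s=v_{ij}(T)$, and $p_{ji}^{\,s}$ divides both $T$ and $c$. Hence

$$
v_{ij}(T+c\ell)=v_{ij}(\ell)<s\le v_{ji}(T+c\ell).
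$$

So $i$ satisfies the first condition of (1) at $T+c\ell$. The second condition must fail, which means $\sum_{j\ne i}v_{ij}(\ell)>k$.

This holds for each of the $k$ players. Thus $\ell$ has more than $k^2$ prime factors greater than $k$, counted with multiplicity, and $s\ge\ell>k^{k^2}$. ∎

**Proof of (C).** Fix a constant $C$ with $\operatorname{ufa}(L_k)\le k^{Ck}$. Given a large $n$, take the largest $k$ with $k^{Ck}\le n$. Then $k^k=n^{\Theta(1)}$ and $k=\Theta(\log n/\log\log n)$, so

$$
k^{k^2}=n^{\Omega(\log n/\log\log n)}.
$$

The bound also holds for $\{0,1\}^*\setminus L_k$, because deleting the $1$-transitions from an NFA for that language leaves an NFA for $0^*\setminus L_k$. ∎

## 3. Union

The idea that union is at least as hard as complement comes from [5], where it is proved for approximate conical juntas. For automata it has a direct and exact form.

**Theorem 2.** *Let $L\subseteq\Sigma^*$ be regular, let $a,b$ be new letters, and put*

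$$
K_a=(La\cup\Sigma^*b)^*,\qquad K_b=(\Sigma^*a\cup Lb)^*.
$$

*Then $\operatorname{ufa}(K_a),\operatorname{ufa}(K_b)\le\operatorname{ufa}(L)+2$ and $\operatorname{nfa}(\Sigma^*\setminus L)\le\operatorname{ufa}(K_a\cup K_b)^2$.*

*Proof.* Take a UFA for $L$ with initial states $I$ and final states $F$. Add a state $d$ with a loop for every letter of $\Sigma$, and a state $z$. Let $J=I\cup\{d,z\}$. Add all $a$-transitions from $F$ to $J$ and all $b$-transitions from $d$ to $J$. With initial states $J$ and the single final state $z$, this is a UFA for $K_a$. The case of $K_b$ is symmetric.

For the second inequality, let $K=K_a\cup K_b$. For $w\in\Sigma^*$ and $c\in\{a,b\}$, call $wc$ a *$c$-block*. The block is *good* if $w\in L$ and *bad* otherwise. A concatenation of blocks lies in $K$ unless it includes both a bad $a$-block and a bad $b$-block.

Take a UFA for $K$ with $s=\operatorname{ufa}(K)$ states. Let $M_x(p,q)$ be the number of runs from $p$ to $q$ on the word $x$, so that $M_{xy}=M_xM_y$. By minimality, every state lies on an accepting run, so unambiguity makes each $M_x$ a $0/1$ matrix. Also $\alpha M_x\beta=[x\in K]$, where $\alpha$ and $\beta$ are the indicator vectors of the initial and final states. Call a pair $(p,q)$ *good* if some good block labels a run from $p$ to $q$.

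**Claim.** *For some $c\in\{a,b\}$, every bad $c$-block labels a run whose pair of endpoints is not good.*

Suppose not. Then there are a bad $a$-block $x$ and a bad $b$-block $y$ all of whose runs join good pairs. At least one good pair exists, because $x\in K$. Choose good blocks $g_1,\dots,g_m$ that together witness all good pairs, and let $S=\sum_iM_{g_i}$. Then $S-M_x$ and $S-M_y$ have nonnegative entries, so

$$
\alpha\,(S-M_x)^m(S-M_y)^m\,\beta\ \ge\ 0. \tag{2}
$$

Expand the product. Each sequence of blocks in $\{g_1,\dots,g_m,x\}^m\times\{g_1,\dots,g_m,y\}^m$ contributes $(-1)^{\#x+\#y}$ times its indicator of membership in $K$. That indicator equals

$$
[\#x=0]+[\#y=0]-[\#x=\#y=0].
$$

Summing the three terms separately, the left side of (2) equals

$$
m^m(m-1)^m+(m-1)^m m^m-m^{2m}=m^{2m}\bigl(2(1-1/m)^m-1\bigr).
$$

This is negative because $(1-1/m)^m<1/e<1/2$. The contradiction proves the claim.

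With $c$ as in the claim, $w\notin L$ if and only if $wc$ labels a run whose pair of endpoints is not good. An NFA can check this with the $s^2$ states $(p,r)$. It starts in any state $(p,p)$ and simulates the UFA on $w$ in the second component. It accepts in $(p,r)$ if there is a transition $r\xrightarrow{c}q$ with $(p,q)$ not good. ∎

**Binary coding.** We return to two letters in the standard way. Encode an alphabet $\{c_0,\dots,c_{d-1}\}$ by the injective morphism $h(c_i)=0^i1$.

* We have $\operatorname{ufa}(h(K))\le d\cdot\operatorname{ufa}(K)$: give each state a counter for the zeros read since the last $1$.
* An automaton for a binary language $B$ gives one for $h^{-1}(B)$ on the same states: put $p\xrightarrow{c}q$ whenever $h(c)$ labels a run from $p$ to $q$. This preserves unambiguity.

Since $h^{-1}$ commutes with union and complement, lower bounds for these operations survive the coding.

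**Proof of (U).** Apply Theorem 2 to $L_k$ and encode the three letters $0,a,b$. This gives two binary languages with UFAs of size $k^{O(k)}$, while every UFA for their union has more than $k^{k^2/2}$ states. Choosing $k$ as in the proof of (C) gives the bound $n^{\Omega(\log n/\log\log n)}$. ∎

## 4. Separation

We use the iterated NAND function, which Jukna, Razborov, Savický and Wegener [8] used for a similar separation for decision trees, together with Schmidt's rank argument [13].

**Proof of (S).** Define $f_d(x,y)$ for $x,y\in\{0,1\}^{2^{d+1}}$ by

$$
f_0(x,y)=[x=y],\qquad f_{d+1}(xx',yy')=1-f_d(x,y)f_d(x',y').
$$

Let $k=2^e$ and $L=\{xy:f_{2e}(x,y)=1\}\subseteq\{0,1\}^{4k^2}$.

Let $c_b(d)$ be the least number of subcubes whose union is $f_d^{-1}(b)$. Then

$$
c_b(0)\le16,\qquad c_1(d+1)\le2c_0(d),\qquad c_0(d+1)\le c_1(d)^2.
$$

Hence $4c_b(d+2)\le(4c_b(d))^2$, and so $c_b(2e)\le64^k$. Each subcube is recognised by a path with $4k^2+1$ states, and one more automaton with $4k^2+2$ states accepts the words of the wrong length. So $L$ and $\overline L$ have NFAs with $2^{O(k)}$ states.

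Let $r_d$ be the rank of the matrix $(f_d(x,y))_{x,y}$. The matrix of $f_{d+1}$ is the all-ones matrix minus the tensor square of the matrix of $f_d$. So $r_0=4$ and $r_{d+1}\ge r_d^2-1$, which gives $r_d\ge3^{2^d}+1$ by induction.

In the notation of Section 3, an $s$-state UFA for $L$ gives a factorisation $f_{2e}(x,y)=(\alpha M_x)(M_y\beta)$ through $\mathbb R^s$. Therefore $s\ge r_{2e}>3^{k^2}$. Taking for $k$ a suitable power of two of order $\log n$ proves (S). ∎

## 5. Two refinements

### 5.1 Removing the factor log log n

The factor $\log\log n$ arises because the primes $p_{ij}$ grow with $k$. Over two letters we can replace them by copies of the symmetric group $S_3$.

**Theorem 3.** *Statements (C) and (U) hold with the bound $n^{\Omega(\log n)}$.*

*Proof.* Let $X$ be the set of triples $(i,j,r)$, where $i\ne j$ are among $k$ players and $0\le r\le k$. Let $G=S_3^X$. The alphabet has two letters for each $x\in X$, standing for two generators of the copy of $S_3$ in coordinate $x$. Let $\varphi(w)\in G$ be the product of the letters of $w$.

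For $g\in G$, let $v_{ij}(g)$ be the least $r$ with $g_{(i,j,r)}\neq1$, or $\infty$ if there is none. Define winning at $g$ by rule (1), and let

$$
L=\{w:\text{some player wins at }\varphi(w)\}.
$$

Whether $g$ fits a given record depends on at most $4k$ coordinates, which a deterministic automaton with at most $6^{4k}$ states can track. As in Theorem 1, $\operatorname{ufa}(L)\le k4^k6^{4k}=2^{O(k)}$. Now suppose an $s$-state NFA recognises $\overline L$.

**Step 1: there is a subgroup $H$ of index at most $s$ on which nobody wins.** Choose a word $u$ with $\varphi(u)=1$ whose prefixes take every value in $G$. Nobody wins at $1$, so $u^s$ has an accepting run. Some state $q$ occurs at two of the $s+1$ boundaries of the copies of $u$. Let

$$
H=\{\varphi(w): w\text{ labels a run from }q\text{ to }q\}.
$$

This is a submonoid of a finite group, hence a subgroup. The parts of the accepting run before and after either occurrence of $q$ have value $1$. Inserting a loop there shows that nobody wins at any element of $H$.

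Consider the part of the run between the two occurrences of $q$. Every $g\in G$ is the value of one of its prefixes. Suppose prefixes with values $g$ and $g'$ end in the same state, and let the word $z$ lead from that state back to $q$. Then $g\varphi(z)$ and $g'\varphi(z)$ lie in $H$, so $Hg=Hg'$. Thus $H$ has at most $s$ cosets.

**Step 2: outside a set $E$ of at most $2\log s$ coordinates, each $x\in X$ has an element of $H$ that is nontrivial exactly at $x$.** Order $X$ linearly and define subgroups of $S_3$ by

$$
H_x^-=\{g_x: g\in H,\ g_y=1\text{ for all }y<x\},\qquad
H_x^+=\{g_x: g\in H,\ g_y=1\text{ for all }y>x\}.
$$

Projecting to one coordinate at a time and passing to the kernel gives

$$
\prod_x|H_x^-|=\prod_x|H_x^+|=|H|\ge6^{|X|}/s.
$$

A proper subgroup has index at least $2$. So the set $E$ of coordinates $x$ at which $H_x^-$ or $H_x^+$ is proper has size at most $2\log s$.

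For $x\notin E$, choose $g\in H$ trivial before $x$ and $g'\in H$ trivial after $x$ such that $g_x$ and $g'_x$ do not commute. Their commutator is nontrivial exactly at $x$.

**Step 3: $|E|>k^2$.** Suppose that for some player $i$ the set $E$ contains at most $k$ triples $(i,\cdot,\cdot)$. For $j\ne i$, let $r_j$ be the least $r$ with $(i,j,r)\notin E$. Then $\sum_jr_j\le k$. By Step 2, $H$ has an element that is nontrivial exactly at the coordinates $(i,j,r_j)$. Player $i$ wins at this element, contradicting Step 1. So $E$ contains more than $k$ triples for each player.

Steps 2 and 3 give $s>2^{k^2/2}$. The alphabet has fewer than $2k^3$ letters, so after binary coding the UFA still has $2^{O(k)}$ states. Taking $k=\Theta(\log n)$ gives the bound for (C). Applying Theorem 2 before coding gives it for (U). ∎

### 5.2 The unary bound is optimal

Over one letter the factor $\log\log n$ cannot be removed. We use the familiar method of testing one certificate per round (compare [3, 14]), but deal with all small primes first.

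**Theorem 4.** *If $L\subseteq0^*$ has an $n$-state UFA, then $\operatorname{ufa}(0^*\setminus L)\le n^{O(\log n/\log\log n)}$.*

*Proof.* Identify $0^t$ with $t$, and assume $n$ is large. An accepting run cannot touch two different simple cycles. If it touched cycles of lengths $\ell$ and $\ell'$, then inserting $\ell'$ turns of the first or $\ell$ turns of the second would give two different accepting runs of equal length.

For $t\in L$ with $t\ge n$, the accepting run therefore goes around exactly one simple cycle $C_t$. By adding and removing turns, every $t'\ge n$ with $t'\equiv t\pmod{|C_t|}$ lies in $L$ and has $C_{t'}=C_t$. So any two of these residue classes are equal or disjoint. Hence, from $n$ onwards, $L$ agrees with the union of a family $\mathcal R$ of pairwise disjoint residue classes with moduli at most $n$. Write $m_A$ for the modulus of a class $A$.

Let $y=\sqrt{\log n}$ and $d=\lceil\log n/\log y\rceil$. Partition $\mathbb Z$ into *cells*, initially the residue classes modulo

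$$
\prod_{p\le y,\ p\text{ prime}}p^{\lfloor\log_pn\rfloor}\le n^y.
$$

A cell is *settled* if it is contained in a member of $\mathcal R$ or is disjoint from all of them. In each round, for every unsettled cell $D$, choose $A\in\mathcal R$ meeting $D$, and split $D$ into classes modulo $m'=\operatorname{lcm}(m_D,m_A)$.

For $B\in\mathcal R$ meeting $D$, call $m_B/\gcd(m_B,m_D)$ the *deficit* of $B$. It is at most $n$, all its prime factors exceed $y$, and it equals $1$ only if $D\subseteq B$. The split replaces each deficit by a proper divisor:

* For $B=A$, the deficit was greater than $1$ and becomes $1$.
* For $B\ne A$, suppose $\gcd(m_B,m')=\gcd(m_B,m_D)$. Since $B$ meets $D$, the Chinese remainder theorem shows that $B$ meets every class modulo $m'$ inside $D$. One of these classes is $A\cap D$, contradicting $A\cap B=\emptyset$.

So each round divides the deficits by more than $y$, and after $d$ rounds every cell is settled. There are then at most $n^{y+d}$ cells, each of modulus at most $n^{y+d}$.

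A UFA for the complement handles $t<n$ with a path of $n$ states. It then branches into one cycle for each cell that is disjoint from all members of $\mathcal R$. It has at most $n+n^{2(y+d)}=n^{O(\log n/\log\log n)}$ states. ∎

By Theorems 1 and 4, complementing unary UFAs has state complexity $n^{\Theta(\log n/\log\log n)}$, whether the result is a UFA or an NFA.
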